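\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lp}{\mbox{$\mathsf{LP}_{\mathsf{order}}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A 5.6-Approximation for Scheduling Orders on Unrelated Machines via Random Thresholds and Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-preemptive scheduling on unrelated machines with release times when jobs are grouped into orders. An order completes when its last job does, and the goal is to minimize the total weighted completion time of the orders. This problem, $R|r_{ij}|\sum_L w_LC_L$, contains makespan minimization, total weighted completion time and concurrent open shop as special cases. The best known approximation ratio has been $13.5$, due to Correa, Skutella and Verschae (APPROX 2009, Math.\ Oper.\ Res.\ 2012). We give a deterministic $5.6$-approximation, which also applies when orders share jobs.

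The algorithm rounds an interval-indexed linear program using a threshold drawn from a non-uniform distribution and a randomly offset geometric grid. Its main new component is an iterative relaxation that controls a machine's load at two points of every grid interval, while passing on to later intervals the error of only one job. The same rounding gives a $7.2$-approximation for every $\ell_q$ norm of the order completion times.
\end{abstract}

\section{Introduction}

A request to a computing cluster or a factory often consists of many pieces of work that can be done in parallel, and the request is served only when all of them are finished. The pieces may have very different running times on different machines, and their inputs may reach different machines at different times.

The following model captures this situation. We are given a set $J$ of jobs and a set $M$ of unrelated machines. On machine $i$, job $j$ has a size $p_{i,j}\in\mathbb Z_{>0}\cup\{\infty\}$ and a release time $r_{i,j}\in\mathbb Z_{\ge0}$. Every job has finite size on some machine. A schedule assigns each job $j$ to a machine $i$ and processes it there for $p_{i,j}$ consecutive units of time, starting no earlier than $r_{i,j}$. A machine processes one job at a time. We are also given a family $\cL$ of non-empty sets of jobs, called \emph{orders}, with weights $w_L\ge0$. Orders may overlap. If $C_j$ is the completion time of job $j$, then order $L$ completes at time $C_L=\max_{j\in L}C_j$. The objective is to minimize $\sum_{L\in\cL}w_LC_L$, and the problem is denoted by $R|r_{ij}|\sum_Lw_LC_L$.

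Three classic problems are special cases. With a single order we get makespan minimization on unrelated machines \cite{LST}. With one order for each job we get $R|r_{ij}|\sum_jw_jC_j$. When every job can run on only one machine we get concurrent open shop, which is NP-hard to approximate within $2-\eps$ \cite{SaSa}.

Correa, Skutella and Verschae \cite{CSV} gave the first constant approximation for the general problem, with ratio $13.5$. They also gave a $(4+\eps)$-approximation for the version with preemption and migration. Lindermayr, Liu and Megow \cite{LLM} recently improved the preemptive ratio to $2+\eps$, and obtained a non-preemptive ratio of $10.874$ for the special case of related machines. To our knowledge, the ratio of $13.5$ for non-preemptive scheduling on unrelated machines has not been improved.

\subsection{Our Results}

Our main result lowers this ratio by a factor of more than $2.4$.

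\begin{theorem}[Section~\ref{sec:main}]\label{thm:main}
There is a deterministic polynomial-time $5.6$-approximation for $R|r_{ij}|\sum_Lw_LC_L$.
\end{theorem}

The theorem also improves the ratio of $10.874$ for related machines. It does not determine the best possible ratio, which now lies between $2$ and $5.6$ unless $\mathrm P=\mathrm{NP}$. Our guarantee is relative to a natural LP, and we record a limit on what this LP can give. In particular, it cannot match the ratio $2+\eps$ of the preemptive version.

\begin{theorem}[Appendix~\ref{sec:lb}]\label{thm:lb}
The integrality gap of \lp{} is at least $1/(1-\ln2)>3.258$, even if the LP uses all integer time points, there is a single order, and all release times are $0$.
\end{theorem}

The rounding gives a worst-case bound on the completion time of every job. It can therefore be reused for other objectives by changing one distribution.

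\begin{theorem}[Section~\ref{sec:norms}]\label{thm:norms}
For every fixed integer $q\ge1$, there is a deterministic polynomial-time $7.2$-approximation for minimizing $\big(\sum_Lw_LC_L^q\big)^{1/q}$ in the same model.
\end{theorem}

\subsection{Our Techniques}

The best algorithms for $R|r_{ij}|\sum_jw_jC_j$ make independent random choices for the jobs and bound each $\E[C_j]$. This does not suffice for orders, since an order waits for the unluckiest of its jobs. All of our randomness is therefore global. It consists of two numbers, and once they are fixed we bound all completion times in the worst case.

The first number is a threshold $\alpha\in(0,1]$. The \emph{horizon} of a job is the first time at which the LP has completed an $\alpha$ fraction of it. We discard the rest of the job and scale up what remains. This is the filtering of Lin and Vitter \cite{LV}; the algorithm of \cite{CSV} also filters an interval-indexed LP solution. A small $\alpha$ gives early horizons but inflates the loads. We draw $\alpha$ from a non-uniform distribution that makes every part of the LP solution pay at the same rate. Non-uniform choices of this kind appear in the work of Schulz and Skutella \cite{SS97}, Chekuri et al.\ \cite{CMNS}, Goemans et al.\ \cite{GQSSW}, and Queyranne and Sviridenko \cite{QS}. Im and Li \cite{IL} used non-uniform offsets to obtain a ratio below $2$ for $R|r_{ij}|\sum_jw_jC_j$.

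The second number is the offset of a geometric grid, which groups the jobs into blocks by their horizons. Rounding block by block goes back to Hall et al.\ \cite{HSSW}, and random grid offsets were used by Chakrabarti et al.\ \cite{CPS}. The classical rounding \cite{LST,ST} overloads each machine by one job per block. This creates a tradeoff. If blocks are long, a job with an early horizon waits for the volume of its whole block. If blocks are short, the overloads of many earlier blocks add up.

Our main step eases this tradeoff. We use long blocks, split each into an early and a late part, and start with one load constraint for each part. We then relax the constraints one at a time, building on the iterative relaxation for generalized assignment \cite{LRS}. The relaxation rule is asymmetric. It lets the early part be overloaded by $11/7$ jobs, which affects only that block's guarantee. In return, the block as a whole is overloaded by no more than its largest possible job size, and only this error reaches later blocks.

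We place the split so that the time reserved for earlier errors also covers the release times of the early jobs. For the late jobs, we hide the wait for release times behind the longest of them. A similar device was used for makespan by Phillips, Stein and Wein \cite{PSW}. As a result, release times add nothing to our bound.

\subsection{Other Related Work}

For $R|r_{ij}|\sum_jw_jC_j$, Hall et al.\ \cite{HSSW} gave a $16/3$-approximation, Skutella \cite{Sku} a $2$-approximation, and Im and Li \cite{IL} a $1.8786$-approximation. Without release times, Li \cite{Li} obtained a ratio of $1.36+\eps$, which Tong and Xu \cite{TX} lowered to $1.3168+\eps$. For makespan, Lenstra, Shmoys and Tardos \cite{LST} gave a $2$-approximation and showed that ratios below $3/2$ are NP-hard. Concurrent open shop has a $2$-approximation; see \cite{MQSSU} and the references there.

Rounding a fractional assignment with small error on \emph{every} prefix of the jobs is a discrepancy problem that is closely tied to flow time scheduling \cite{BRS,BLRT}. We avoid that problem by controlling only two prefixes in each block.

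\section{Total Weighted Completion Time of Orders}\label{sec:main}

We start with the LP. Let $T$ be the largest release time plus the sum of all finite sizes, so that some optimal schedule ends by time $T$. Fix $\eps=1/1000$, and let $\cT$ consist of the numbers $1,1+\eps,(1+\eps)^2,\dots$, up to the first one that is at least $T$. The size of $\cT$ is polynomial in the input length.

There is a variable $x_{i,j,t}$ for every $i\in M$, $j\in J$ and $t\in\cT$ with $r_{i,j}+p_{i,j}\le t$. Sums below range only over variables that exist. There is also a variable $y_{L,t}$ for every $L\in\cL$ and $t\in\cT$. We abbreviate
\[
X_j(t)=\sum_{i\in M}\sum_{t'\le t}x_{i,j,t'}\qquad\text{and}\qquad Y_L(t)=\sum_{t'\le t}y_{L,t'}.
\]
The relaxation is
\begin{equation}
\min\quad\sum_{L\in\cL}w_L\sum_{t\in\cT}t\,y_{L,t}\qquad\text{s.t.}\tag{\lp}
\end{equation}
\begin{alignat}{2}
\sum_{i\in M}\sum_{t\in\cT}x_{i,j,t}&=1&\qquad&\forall j\in J\label{c:job}\\
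\sum_{t\in\cT}y_{L,t}&=1&&\forall L\in\cL\label{c:order}\\
Y_L(t)&\le X_j(t)&&\forall L\in\cL,\ j\in L,\ t\in\cT\label{c:link}\\
\sum_{j\in J}\sum_{t'\le t}p_{i,j}\,x_{i,j,t'}&\le t&&\forall i\in M,\ t\in\cT\label{c:load}\\
x,y&\ge0.\nonumber
\end{alignat}

Take an optimal schedule that ends by time $T$ and round every completion time up to the next point of $\cT$. Set $x_{i,j,t}=1$ if $j$ runs on $i$ and has rounded completion time $t$, and set $y_{L,t}=1$ if $L$ has rounded completion time $t$. All constraints hold, and all completion times are at least $1$. Hence the LP value is at most $1+\eps$ times the optimum. From now on, $(x,y)$ is an optimal LP solution.

\paragraph{Rounding.}
The algorithm uses the constants
\[
a=\frac{11}{7}\qquad\text{and}\qquad b=\frac{11}{4},\qquad\text{which satisfy}\qquad ab=a+b\quad\text{and}\quad 1<a<2.
\]
It draws a threshold $\alpha\in(0,1]$ with a density $f$ that we specify later. Independently, it draws $\theta$ uniformly from $[0,1)$ and sets the offset to $\sigma=b^\theta$. It then performs three steps.

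The first step filters the LP solution. For every job $j$ and machine $i$, let
\[
\tau_j=\min\{t\in\cT:X_j(t)\ge\alpha\}\qquad\text{and}\qquad z_{i,j}=\frac1{X_j(\tau_j)}\sum_{t\le\tau_j}x_{i,j,t}.
\]
We call $\tau_j$ the \emph{horizon} of $j$. Clearly $\sum_iz_{i,j}=1$ for every $j$.

The second step assigns jobs to machines. For $k\in\mathbb Z$, let $g_k=\sigma b^k$. \emph{Block} $k$ consists of the jobs with horizon in $(g_k,g_{k+1}]$. Its \emph{early} and \emph{late} jobs are
\[
E_k=\{j:g_k<\tau_j\le ag_k\}\qquad\text{and}\qquad F_k=\{j:ag_k<\tau_j\le bg_k\}.
\]
We apply the following lemma to each non-empty block, with $E=E_k$ and $F=F_k$. For a set $P$ of jobs, write $p_i(P)=\sum_{j\in P}p_{i,j}$ and $m_i(P)=\max_{j\in P}p_{i,j}$, with $m_i(\emptyset)=0$.

\begin{lemma}\label{lem:assign}
Let $E$ and $F$ be disjoint sets of jobs, and let $z\ge0$ satisfy $\sum_iz_{i,j}=1$ for all $j\in E\cup F$, with $z_{i,j}=0$ whenever $p_{i,j}=\infty$. Let $U_i=\sum_{j\in E}p_{i,j}z_{i,j}$ and $V_i=\sum_{j\in F}p_{i,j}z_{i,j}$. In deterministic polynomial time we can assign every $j\in E\cup F$ to a machine $i$ with $z_{i,j}>0$, so that the following holds. For every machine $i$, the sets $E'\subseteq E$ and $F'\subseteq F$ assigned to $i$ satisfy either
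\begin{equation}
\begin{aligned}
p_i(P)&\le U_i+a\,m_i(P)&&\text{for all }P\subseteq E',\\
p_i(P)&\le U_i+V_i+m_i(P)&&\text{for all }P\subseteq E'\cup F',
\end{aligned}\tag{I}
\end{equation}
or
\begin{equation}
\begin{aligned}
p_i(P)&\le U_i+m_i(P)&&\text{for all }P\subseteq E',\\
p_i(P)&\le V_i+(2-a)\,m_i(P)&&\text{for all }P\subseteq F'.
\end{aligned}\tag{II}
\end{equation}
\end{lemma}

The third step sequences each machine. The blocks are processed in increasing order of $k$. Within a block, the early jobs come first, in non-decreasing order of horizon. The longest late job comes next, and the other late jobs follow in any fixed order. Every job starts as early as this sequence and its release time allow.

\subsection{Analysis}\label{sec:analysis}

We first analyze the algorithm assuming Lemma~\ref{lem:assign}, which we prove in Section~\ref{sec:assign}. For now, fix $\alpha$ and $\sigma$. We need two properties of the filtered solution.

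\begin{claim}\label{cl:filter}
If $z_{i,j}>0$, then $r_{i,j}+p_{i,j}\le\tau_j$. Moreover, for every machine $i$ and every real $t>0$,
\[
\sum_{j:\tau_j\le t}p_{i,j}z_{i,j}\le t/\alpha.
\]
\end{claim}
\begin{proof}
If $z_{i,j}>0$, then a variable $x_{i,j,t'}$ with $t'\le\tau_j$ exists, which gives the first statement. For $t<1$ the sum is empty. Otherwise, let $\bar t$ be the largest point of $\cT$ that is at most $t$. If $\tau_j\le t$, then $z_{i,j}\le\frac1\alpha\sum_{t'\le\bar t}x_{i,j,t'}$. By Constraint~\eqref{c:load}, the sum is at most $\bar t/\alpha\le t/\alpha$.
\end{proof}

Now fix a machine $i$ as well. Let $E'_k\subseteq E_k$ and $F'_k\subseteq F_k$ be the jobs of block $k$ assigned to $i$. Let $U_{i,k}$ and $V_{i,k}$ be the fractional loads of $E_k$ and $F_k$ on $i$ under $z$. By Claim~\ref{cl:filter}, the size of every job assigned to $i$ is at most its horizon. The next claim shows that both outcomes of Lemma~\ref{lem:assign} give the same three bounds.

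\begin{claim}\label{cl:three}
For every $k$, we have
\begin{alignat}{2}
p_i(P)&\le U_{i,k}+a\,m_i(P)&\qquad&\text{for all }P\subseteq E'_k,\label{b:early}\\
p_i(E'_k)+p_i(F'_k)&\le U_{i,k}+V_{i,k}+bg_k,\label{b:all}\\
p_i(F'_k)-m_i(F'_k)&\le U_{i,k}+V_{i,k}.\label{b:late}
\end{alignat}
\end{claim}
\begin{proof}
We have $m_i(E'_k)\le ag_k$ and $m_i(F'_k)\le bg_k$. In case (I), the first inequality is \eqref{b:early}. The second one gives \eqref{b:all} for $P=E'_k\cup F'_k$ and \eqref{b:late} for $P=F'_k$.

In case (II), bound \eqref{b:early} holds because $a>1$, and \eqref{b:late} holds because $2-a<1$. Adding the two inequalities of (II) gives
\[
p_i(E'_k)+p_i(F'_k)\le U_{i,k}+V_{i,k}+ag_k+(2-a)bg_k.
\]
This is \eqref{b:all}, since $ab=a+b$ implies $a+(2-a)b=b$.
\end{proof}

We will show that machine $i$ is ready for block $k$ by the time
\[
S_k=ag_k+\sum_{\ell<k}(U_{i,\ell}+V_{i,\ell}).
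\]
The sum has finitely many non-zero terms. Since $ag_{k+1}-ag_k=(ab-a)g_k=bg_k$, we have
\begin{equation}\label{eq:step}
S_{k+1}=S_k+U_{i,k}+V_{i,k}+bg_k.
\end{equation}

\begin{lemma}\label{lem:blocks}
For every $k$, all jobs of blocks $\ell<k$ on machine $i$ complete by time $S_k$. Moreover, for every $\tau>0$, all jobs $j\in E'_k$ with $\tau_j\le\tau$ complete by time $S_k+U_{i,k}+a\tau$.
\end{lemma}
\begin{proof}
Jobs start as early as possible. Hence any feasible timing of the same sequence bounds their completion times from above.

If $g_k<1$, the blocks $\ell<k$ are empty and the first statement holds for $k$. We now assume the first statement for some $k$. We prove the second statement for $k$ and the first for $k+1$, which completes the proof by induction.

Every job of $E'_k$ is released by time $ag_k\le S_k$, so these jobs can run back to back from time $S_k$. The jobs of $E'_k$ with horizon at most $\tau$ form a prefix $P$ of this sequence, and $m_i(P)\le\tau$. By \eqref{b:early}, they complete by time $S_k+U_{i,k}+a\tau$. This is the second statement.

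If $F'_k$ is empty, the block completes by time $S_k+p_i(E'_k)$, which is at most $S_{k+1}$ by \eqref{b:all} and \eqref{eq:step}. Otherwise, let $j^*$ be the late job that is processed first, so $p_{i,j^*}=m_i(F'_k)$. We have $r_{i,j^*}+p_{i,j^*}\le\tau_{j^*}\le bg_k$. Hence $j^*$ completes by time
\[
t^*=\max\{S_k+p_i(E'_k)+p_{i,j^*},\ bg_k\}.
\]
All other late jobs are released by time $bg_k\le t^*$, so they can run back to back from $t^*$. The block therefore completes by time
\[
t^*+p_i(F'_k)-p_{i,j^*}=\max\big\{S_k+p_i(E'_k)+p_i(F'_k),\ \ bg_k+p_i(F'_k)-m_i(F'_k)\big\}.
\]
By \eqref{b:all} and \eqref{b:late}, both terms are at most $S_k+U_{i,k}+V_{i,k}+bg_k=S_{k+1}$.
\end{proof}

We next turn this into a bound that does not depend on the machine. For $\tau>0$, let $k$ be the integer with $g_k<\tau\le bg_k$, and define
\begin{equation}\label{eq:H}
H_{\alpha,\sigma}(\tau)=
\begin{cases}
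ag_k\left(1+\frac1\alpha\right)+a\tau&\text{if }\tau\le ag_k,\\[2pt]
bg_k\left(a+\frac1\alpha\right)&\text{if }\tau>ag_k.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:H}
For every $\tau>0$, all jobs with $\tau_j\le\tau$ complete by time $H_{\alpha,\sigma}(\tau)$.
\end{lemma}
\begin{proof}
Consider any machine $i$. Suppose first that $\tau\le ag_k$. A job with $\tau_j\le\tau$ is then either early in block $k$ or in an earlier block. By Lemma~\ref{lem:blocks}, it completes by time
\[
S_k+U_{i,k}+a\tau=ag_k+\sum_{j':\tau_{j'}\le ag_k}p_{i,j'}z_{i,j'}+a\tau\le ag_k+\frac{ag_k}{\alpha}+a\tau,
\]
where the inequality is Claim~\ref{cl:filter}. If $\tau>ag_k$, such a job lies in a block $\ell\le k$. It completes by time $S_{k+1}\le abg_k+bg_k/\alpha$, again by Claim~\ref{cl:filter}.
\end{proof}

We now average over the offset. Let
\[
A=1.307,\qquad B=2.433,\qquad h(\alpha)=\frac A\alpha+B.
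\]

\begin{lemma}\label{lem:offset}
For all $\alpha\in(0,1]$ and $\tau>0$, we have $\E_\sigma[H_{\alpha,\sigma}(\tau)]\le h(\alpha)\,\tau$.
\end{lemma}
\begin{proof}
Let $v=\tau/g_k\in(1,b]$, with $k$ as in \eqref{eq:H}. Since $\log_b\sigma$ is uniform on $[0,1)$, the variable $\log_bv$ is uniform on $(0,1]$. Thus $v$ has density $1/(v\ln b)$, and
\begin{align*}
\ln b\cdot\frac{\E_\sigma[H_{\alpha,\sigma}(\tau)]}{\tau}
&=\int_1^a\left(\frac{a(1+1/\alpha)}{v}+a\right)\frac{\dd v}{v}+\int_a^b\frac{b(a+1/\alpha)}{v}\,\frac{\dd v}{v}\\
&=(a-1)\left(1+\frac1\alpha\right)+a\ln a+\left(\frac ba-1\right)\left(a+\frac1\alpha\right)\\
&=\frac{37}{28\alpha}+\frac74+\frac{11}{7}\ln\frac{11}{7}.
\end{align*}
After division by $\ln b$, the coefficient of $1/\alpha$ is less than $A$ and the constant term is less than $B$; see Appendix~\ref{sec:calc}.
\end{proof}

Define the horizon of an order $L$ as $\tau_L(\alpha)=\min\{t\in\cT:Y_L(t)\ge\alpha\}$. By Constraint~\eqref{c:link}, every $j\in L$ has $\tau_j\le\tau_L(\alpha)$. So Lemma~\ref{lem:H} gives
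\begin{equation}\label{eq:CL}
C_L\le H_{\alpha,\sigma}(\tau_L(\alpha)).
\end{equation}
The horizon $\tau_L(\alpha)$ does not depend on $\sigma$, and so Lemma~\ref{lem:offset} gives
\begin{equation}\label{eq:cond}
\E[C_L\mid\alpha]\le h(\alpha)\,\tau_L(\alpha).
\end{equation}
For each $t\in\cT$, the thresholds $\alpha$ with $\tau_L(\alpha)=t$ form an interval of length $y_{L,t}$. Hence
\begin{equation}\label{eq:quantile}
\int_0^1\tau_L(\alpha)\dd\alpha=\sum_{t\in\cT}t\,y_{L,t}.
\end{equation}
It remains to choose the distribution of $\alpha$.

\paragraph{Limitations of the Standard Choices.}
For a fixed $\alpha<1$, Markov's inequality bounds $\tau_L(\alpha)$ by $1/(1-\alpha)$ times \eqref{eq:quantile}. The resulting guarantee $h(\alpha)/(1-\alpha)$ is more than $9.4$ for every $\alpha$. For a uniform $\alpha$, the bound \eqref{eq:cond} has infinite expectation. The density $2\alpha$ used for preemptive schedules \cite{SS97,QS} cancels the term $A/\alpha$ in $h$, but it ignores the term $B$. It charges $\tau_L(\alpha)$ at rate $2(A+B\alpha)$, which reaches $7.48$ at $\alpha=1$.

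\paragraph{Choosing the Density.}
In general, a density $f$ charges $\tau_L(\alpha)$ at rate $f(\alpha)h(\alpha)$. We make this rate constant by setting
\[
f(\alpha)=\frac{\rho}{h(\alpha)}=\frac{\rho\,\alpha}{A+B\alpha},\qquad\text{where}\qquad\rho=\left(\int_0^1\frac{\dd\alpha}{h(\alpha)}\right)^{-1}.
\]
Compared with $2\alpha$, this density moves mass away from the largest thresholds. By \eqref{eq:cond} and \eqref{eq:quantile}, every order $L$ satisfies
\[
\E[C_L]\le\int_0^1f(\alpha)h(\alpha)\tau_L(\alpha)\dd\alpha=\rho\sum_{t\in\cT}t\,y_{L,t}.
\]
Multiplying by $w_L$ and summing over the orders, the expected cost is at most $\rho$ times the LP value. Appendix~\ref{sec:calc} shows that $\rho<5.591$, so $(1+\eps)\rho<5.6$. Appendix~\ref{sec:derand} removes the randomness. This proves Theorem~\ref{thm:main}, apart from Lemma~\ref{lem:assign}.

\subsection{Assigning the Jobs of a Block}\label{sec:assign}

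\begin{proof}[Proof of Lemma~\ref{lem:assign}]
We maintain a set of \emph{allowed} pairs $(i,j)$ and a set of \emph{load constraints} for each machine. They define a polytope $Q$, which consists of the non-negative vectors $u$, indexed by the allowed pairs, that satisfy the load constraints and
\[
\sum_iu_{i,j}=1\qquad\text{for all }j\in E\cup F.
\]
Initially, the allowed pairs are those with $j\in E\cup F$ and $z_{i,j}>0$. Every machine $i$ starts with the two load constraints
\[
\sum_{j\in E}p_{i,j}u_{i,j}\le U_i\qquad\text{and}\qquad\sum_{j\in F}p_{i,j}u_{i,j}\le V_i.
\]
Thus $z\in Q$. Let $c_i$ denote the current number of load constraints of machine $i$. We repeat the following iteration while some $c_i$ is positive.

Compute a vertex $u$ of $Q$, and disallow all pairs with $u_{i,j}=0$. For a machine $i$ and a set $G\subseteq E\cup F$, define
\[
d_i(G)=\sum_{j\in G:\ (i,j)\text{ allowed}}(1-u_{i,j}).
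\]
Every term of this sum is non-negative. Let $n=|E\cup F|$, and let $N$ be the number of allowed pairs. The vector $u$ is a vertex of the new polytope, and all its coordinates are positive. So it is determined by the $n$ equations and the tight load constraints, which gives $N\le n+\sum_ic_i$. The coordinates of $u$ sum to $n$, and therefore
\[
\sum_id_i(E\cup F)=N-n\le\sum_ic_i.
\]
It follows that some machine $i$ has $c_i\ge1$ and $d_i(E\cup F)\le c_i$. Choose such a machine and apply one of three rules.
\begin{enumerate}
\item If $c_i=2$ and $d_i(E)\le a$, replace the two constraints of $i$ by their sum, $\sum_{j\in E\cup F}p_{i,j}u_{i,j}\le U_i+V_i$.
\item If $c_i=2$ and $d_i(E)>a$, delete the constraint of $i$ on $F$. In this case $d_i(F)<2-a$.
\item If $c_i=1$, delete the remaining constraint of $i$. In this case $d_i(G)\le1$ for every $G\subseteq E\cup F$.
\end{enumerate}
Each rule keeps $u$ feasible and decreases $\sum_ic_i$ by one. So $Q$ is never empty, and the process stops after $2|M|$ iterations. Since $Q$ is non-empty at the end, every job $j$ still has an allowed pair $(i,j)$. We assign $j$ to any such machine $i$.

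To bound the loads, consider an iteration in which a constraint $\sum_{j\in G}p_{i,j}u_{i,j}\le W$ is deleted or replaced. Let $u$ be the vertex of that iteration, and let $P\subseteq G$ be a set of jobs that are eventually assigned to $i$. A disallowed pair never becomes allowed again, so $(i,j)$ is allowed in this iteration for every $j\in P$. Hence
\begin{equation}\label{eq:drop}
p_i(P)=\sum_{j\in P}p_{i,j}u_{i,j}+\sum_{j\in P}p_{i,j}(1-u_{i,j})\le W+d_i(G)\,m_i(P).
\end{equation}

Each machine undergoes either rule 1 or rule 2, and later rule 3. In the first case, we apply \eqref{eq:drop} to the constraint on $E$ with $d_i(E)\le a$, and later to the constraint on $E\cup F$ with $d_i(E\cup F)\le1$. This gives (I). In the second case, we apply it to the constraint on $F$ with $d_i(F)<2-a$, and later to the constraint on $E$ with $d_i(E)\le1$. This gives (II).
\end{proof}

\section{Norms of Order Completion Times}\label{sec:norms}

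We now prove Theorem~\ref{thm:norms}. Replace the objective of \lp{} by $\sum_Lw_L\sum_tt^qy_{L,t}$. The LP value is then at most $(1+\eps)^q$ times the minimum of $\sum_Lw_LC_L^q$ over all schedules. We use the same rounding with the fixed offset $\sigma=1$. Bound \eqref{eq:CL} still holds, since it used only the constraints of the LP.

\begin{claim}
Let $\bar h(\alpha)=\frac7{4\alpha}+3$. For all $\alpha\in(0,1]$ and $\tau>0$, we have $H_{\alpha,1}(\tau)\le\bar h(\alpha)\,\tau$.
\end{claim}
\begin{proof}
In the first case of \eqref{eq:H} we have $g_k<\tau$, so
\[
\frac{H_{\alpha,1}(\tau)}{\tau}\le\frac{11}{7\alpha}+\frac{22}{7}=\bar h(\alpha)-\frac5{28\alpha}+\frac17\le\bar h(\alpha).
\]
In the second case we have $ag_k<\tau$, so the ratio is at most $\frac b{a\alpha}+b=\frac7{4\alpha}+\frac{11}4\le\bar h(\alpha)$.
\end{proof}

Let $Z=\int_0^1\bar h(\alpha)^{-q}\dd\alpha$, and draw $\alpha$ with density $\bar h(\alpha)^{-q}/Z$. By \eqref{eq:CL} and the claim,
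\[
\E[C_L^q]\le\frac1Z\int_0^1\tau_L(\alpha)^q\dd\alpha=\frac1Z\sum_{t\in\cT}t^qy_{L,t}.
\]
So for some $\alpha$, the schedule has $\sum_Lw_LC_L^q$ at most $1/Z$ times the LP value. Such a schedule is found by the enumeration in Appendix~\ref{sec:derand}. By Jensen's inequality, $Z^{1/q}\ge\int_0^1\bar h(\alpha)^{-1}\dd\alpha$. The approximation ratio is therefore at most
\[
(1+\eps)Z^{-1/q}\le(1+\eps)\left(\int_0^1\frac{\dd\alpha}{\bar h(\alpha)}\right)^{-1}<7.2,
\]
where the last inequality is checked in Appendix~\ref{sec:calc}.

\appendix

\section{Lower Bound}\label{sec:lb}

We prove Theorem~\ref{thm:lb}, taking $\cT=\{1,2,\dots,T\}$. The vector $x$ that we construct is a convex combination of feasible schedules. So the gap persists under any additional valid constraints on $x$ alone.

Fix a positive integer $N$. Every machine has a level in $\{0,1,\dots,N\}$, and there is one machine of level $0$. A machine of level $\ell$ \emph{owns} $2N-\ell$ jobs, each of which has size $1$ on it. If $\ell<N$, we create for each of these jobs $2N$ new machines of level $\ell+1$, and the job has size $\ell+1$ on each of them. All other sizes are infinite. There is one order, which has weight $1$ and contains all jobs, and all release times are $0$.

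\begin{claim}
Every schedule has makespan at least $2N$.
\end{claim}
\begin{proof}
Suppose the makespan is less than $2N$. We show by downward induction on the level that every job runs on its owner. A job owned at level $N$ has no alternative. If each machine of level $\ell+1$ runs its own $2N-\ell-1$ jobs, then it has no room for a job of size $\ell+1$. So the jobs owned at level $\ell$ also run on their owners. But then the machine of level $0$ has load $2N$, a contradiction.
\end{proof}

Now consider the following random schedule. Each machine of level $\ell$ independently keeps a uniformly random set of $\ell$ of its jobs, arranged in uniformly random order. At level $N$ these are all its jobs. Each job that is not kept goes to one of its $2N$ other machines, chosen uniformly. A machine thus receives at most one job that it does not own, which we call its \emph{guest}. It processes the guest first, if there is one, and then the jobs it kept. All jobs complete by time $2N$.

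Let $x_{i,j,t}$ be the probability that $j$ completes on $i$ at time $t$. Then Constraints \eqref{c:job} and \eqref{c:load} hold, and $X_j(t)=\Pr[C_j\le t]$.

Consider a job $j$ whose owner has level $\ell$. With probability at least $1-\frac1{2N}$ the owner has no guest, and this event is independent of the owner's own choices. Condition on this event. For an integer $t\le\ell$, job $j$ completes by time $t$ with probability $\frac t{2N-\ell}\ge\frac t{2N-t}$. It also completes by time $\ell+1$ with certainty. Hence Constraint~\eqref{c:link} is satisfied by the non-decreasing function
\[
Y(t)=\left(1-\frac1{2N}\right)\min\left\{1,\frac t{2N-t}\right\}\quad\text{for }0\le t<2N,\qquad Y(t)=1\quad\text{for }t\ge2N.
\]
The value of this LP solution is
\[
\sum_{t=0}^{2N-1}(1-Y(t))\le1+\sum_{t=0}^{N-1}\left(1-\frac t{2N-t}\right)\le2+\int_0^N\left(1-\frac t{2N-t}\right)\dd t=2+2N(1-\ln2).
\]
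The optimum is at least $2N$, and letting $N$ grow proves the theorem.

\section{Derandomizing the Algorithm}\label{sec:derand}

The vector $z$ depends on $\alpha$ only through the horizons. With fixed tie-breaking, the output is therefore determined by the horizons and by the ordered partition of the jobs into the sets $E_k$ and $F_k$.

The positive values $X_j(t)$ cut $(0,1]$ into at most $|J||\cT|$ intervals that are open on the left and closed on the right. All horizons are constant on each of these intervals. So it suffices to try the thresholds $\alpha=X_j(t)>0$.

Given the horizons, the partition is determined by the conditions $t\le\sigma b^k$ and $t\le\sigma ab^k$, for $t\in\cT$ and $k\in\mathbb Z$. At most $2|\cT|$ values of $\sigma\in[1,b)$ make one of these conditions tight. They cut $[1,b)$ into intervals that are closed on the left and open on the right, and the partition is constant on each. So it suffices to try these values and $\sigma=1$.

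These candidates are polynomially many rational numbers of polynomial length, and they produce every schedule that the randomized algorithm can output. The cheapest of these schedules costs no more than the expectation.

\section{Details on Calculating the Ratios}\label{sec:calc}

We have $\ln(11/4)>1.0116$ and $\ln(11/7)<0.452$. Hence the two coefficients in Lemma~\ref{lem:offset} satisfy
\[
\frac{37/28}{\ln(11/4)}<1.3063<A\qquad\text{and}\qquad\frac{7/4+(11/7)\ln(11/7)}{\ln(11/4)}<2.4321<B.
\]
For any $u,v>0$, direct integration gives
\[
\left(\int_0^1\frac{\alpha\dd\alpha}{u+v\alpha}\right)^{-1}=\frac{v}{1-\frac uv\ln\left(1+\frac vu\right)}.
\]
For $(u,v)=(A,B)$, we have $\ln(1+B/A)<1.0514$ and thus $\frac AB\ln(1+B/A)<0.56482$. This gives $\rho<2.433/0.43518<5.591$ and $(1+\eps)\rho<5.597$.

For $(u,v)=(7/4,3)$, we have $\ln(19/7)<0.9986$ and thus $\frac7{12}\ln(19/7)<0.5826$. This gives $\big(\int_0^1\bar h(\alpha)^{-1}\dd\alpha\big)^{-1}<3/0.4174<7.188$, and $7.188\,(1+\eps)<7.2$.

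\end{document}
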